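\documentclass[twocolumn,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{A faster approach for all spin and colour amplitudes\\ with many identical fermion lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two algorithms are given for tree-level amplitudes with any number of identical, massive fermion lines. For $n$ external fermions with $q$ states each, off-shell recursion with shared currents needs about $(2q+1)^n$ operations to produce all amplitudes. The first algorithm moves the Fermi signs into the state labels and is exact. It gives the full colour and spin sum for $n$ quarks in $O(n^2 7^n)$ operations instead of $13^n$, and a spin sum in $O(3.495^n)$ instead of $5^n$. The second includes every Feynman diagram with relative error at most $2^{-b}$. It needs $(q+1)^n n^{O(\log n)}$ operations when $b$ and the ratios of the propagator denominators are polynomial in $n$. The base is then $2$ for one amplitude and $3$ for a spin sum. These are proved operation counts; no implementation is reported.
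\end{abstract}

\maketitle

\section{Introduction}

Precise measurements at present and future colliders reach final states with more and more fermions, for example in the decay of top quarks or in the production of several heavy quark pairs. The corresponding matrix elements have to be evaluated at a large number of phase space points. The growth of their cost with the number of particles therefore limits the processes which can be studied.

A tree amplitude with $n=2m$ external fermions has the form
\begin{equation}
{\cal M}\sim\sum_{\rm diagrams}\pm F_1F_2\cdots F_m ,
\end{equation}
where each $F_i$ is a fermion line and the sign comes from Fermi statistics. One usually needs $|{\cal M}|^2$ summed over the $q$ states of every leg, with $q=2$ for spin and $q=6$ for spin and colour. We also allow $q=1$, which means one fixed configuration.

Squaring with traces is quadratic in the number of diagrams, and helicity methods~\cite{KS,HZ} make it linear. Zhang, Gong and Wang~\cite{ZGW} reduced a fermion line to two recursively defined vectors. This gives the four polarizations of the line in one calculation, after which the lines are contracted one by one. Their approach works diagram by diagram, and $m$ identical lines produce at least $m!$ diagrams.

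Off-shell recursion~\cite{BG,ALPHA,HELAC,OMega,DHM,Comix} replaces the factorial by $3^n$ for each configuration. Intermediate results can also be reused between configurations~\cite{MO,pyAC}. If every current is shared, all amplitudes cost $(2q+1)^n$ operations, up to powers of $n$. Recent work accelerates colour sums with multiplet bases~\cite{BFS} and with Fourier transforms on the symmetric group~\cite{FHS,pyAC}. For gluons and gravitons, exact evaluation has been related to the permanent and given superpolynomial lower bounds~\cite{YZ}.

There are only $(q+1)^n$ currents, up to a constant. The rest of the cost lies in the sum over the ways to split a set of legs in two. For commuting objects such sums can be done by fast subset convolution~\cite{BHKK}, also with labels~\cite{vR}, as has been used for join trees in databases~\cite{DPconv}. The Fermi signs obstruct this method, because they turn the sum into a product in a Grassmann algebra. The best published bound we know for that product is W{\l}odarczyk's $2^{\omega n/2+o(n)}$~\cite{Wlod}, where $\omega\le9/4$~\cite{OAI,Pass} is the exponent of matrix multiplication. Applied to each configuration, it gives $4.36^n$ for a spin sum and $13.09^n$ for a colour and spin sum.

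In this paper we remove the obstruction in two ways. The first is an exact identity which turns the Grassmann product into a commuting one on a small family of signed labels. It reaches the base $q+1$ for all $q\ge5$, which covers QCD, and the base $3.495$ for $q=2$. The second uses the fact that a propagator depends on only four momentum components. It reaches the base $q+1$ for every $q$, at a prescribed precision. Neither uses fast matrix multiplication.

Section~\ref{sec:method} derives the two algorithms, whose costs are stated as Results~\ref{res:exact} and~\ref{res:prec}. Section~\ref{sec:compare} compares them with earlier approaches and applies them to $e^+e^-$ annihilation into many quark pairs. Section~\ref{sec:summary} contains a summary.

\section{The approach}\label{sec:method}

\subsection{Notations and Conventions}

We consider $n\ge4$ external fermions with real outgoing momenta $p_i$ and $\sum_ip_i=0$. Masses and flavours are arbitrary, and any number of legs may be identical particles. Leg $i$ has wave functions $f^\alpha_{i,a}$ with $a=1,\dots,q$. If it has fewer than $q$ states, the remaining wave functions are set to zero.

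The theory and the number $q$ are fixed, and constants in $O(\cdot)$ may depend on them. The cost is the number of arithmetic operations on complex numbers at one phase space point. Index tables which depend only on $n$ and $q$ are prepared beforehand.

The index $\alpha=1,\dots,N$ runs over all field components, including Dirac, Lorentz, colour and flavour indices. A Dirac field and its conjugate count separately. Quartic vertices are split with auxiliary fields~\cite{ALPHA,DHM}, and derivatives appearing in vertices are treated as further components. The interaction then reads
\begin{equation}
\tfrac16\,C_{\alpha\beta\gamma}\,\phi^\alpha\phi^\beta\phi^\gamma ,
\end{equation}
with constant, graded symmetric $C$.

The propagator $D^{\alpha\beta}(P)$ has one block for each particle species. A block is either constant, or a polynomial matrix divided by
\begin{equation}
Q(P)=P^2-M^2+iM\Gamma ,\qquad \Gamma\ge0 .
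\end{equation}
The Standard Model in Feynman gauge with fixed widths has this form. Factors of $i$ are absorbed in $C$ and $D$. We assume that no denominator vanishes in any diagram of the process.

A \emph{word} $w\in\{0,1,\dots,q\}^n$ assigns the state $w_i$ to leg $i$, where $w_i=0$ means that the leg is absent. Its \emph{support} is the set of legs present, and its \emph{weight} $|w|$ is their number. The word $w_A$ agrees with $w$ on the set $A$ and is zero elsewhere.

Introduce anticommuting generators $\theta_{i,a}$ with $\theta_{i,a}\theta_{i,a'}=0$, and let $\theta_w$ be the product of the $\theta_{i,w_i}$ over the support in increasing order of $i$. The $\theta_w$ form a basis of an algebra ${\cal A}$ of dimension $(q+1)^n$. We write its elements as $X=\sum_wX(w)\theta_w$, and say that $X$ has weight $j$ if only words of weight $j$ occur. If $X$ and $Y$ have weights $j$ and $k$, and $w$ has support $S$ of size $j+k$, then
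\begin{equation}
(XY)(w)=\!\!\sum_{A\subseteq S,\,|A|=j}\!\!\epsilon(A,S\backslash A)\,X(w_A)\,Y(w_{S\backslash A}).
\label{eq:prod}
\end{equation}
Here $\epsilon(A,B)$ is $-1$ raised to the number of pairs $i\in A$, $i'\in B$ with $i'<i$.

Let ${\cal P}^\mu$ multiply $\theta_w$ by the total momentum of its support. Since momenta add,
\begin{equation}
{\cal P}^\mu(XY)=({\cal P}^\mu X)Y+X({\cal P}^\mu Y).
\label{eq:leibniz}
\end{equation}
The standard off-shell recursion~\cite{BG,ALPHA}, written with nilpotent generators as in Ref.~\cite{RS}, is
\begin{equation}
\begin{split}
\Phi_1^\alpha&=\sum_{i,a}f^\alpha_{i,a}\theta_{i,a},\\
\Phi_k^\alpha&=\tfrac12D^{\alpha\beta}({\cal P})\,C_{\beta\gamma\sigma}\sum_{j=1}^{k-1}\Phi_j^\gamma\Phi_{k-j}^\sigma .
\end{split}
\label{eq:bg}
\end{equation}
The coefficient $\Phi^\alpha_k(w)$ is the sum of all trees with the $k$ legs of $w$ and one off-shell line $\alpha$, including their Fermi signs. The element $\Phi_k^\alpha$ is odd if $\phi^\alpha$ is a fermion and even otherwise. If a denominator vanishes in Eq.~(\ref{eq:bg}), the line in question occurs in no complete diagram, and we set that block to zero.

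Our aim is to calculate
\begin{equation}
{\sf M}=\sum_{|w|=n}{\cal M}(w)\,\theta_w ,
\end{equation}
which contains all amplitudes. Colours are explicit orthonormal states, so the exact colour and spin sum is $\sum_w|{\cal M}(w)|^2$. It takes only $O(q^n)$ further operations.

\subsection{Calculation of a product of currents}

\subsubsection{$n=2$}

Take $q=1$, $X=x_1\theta_1+x_2\theta_2$ and $Y=y_1\theta_1+y_2\theta_2$. The coefficient of $\theta_1\theta_2$ in $XY$ is
\begin{equation}
\begin{split}
x_1y_2-x_2y_1={}&(x_1-x_2)(y_1+y_2)\\
&-(x_1)(y_1)-(-x_2)(y_2).
\end{split}
\end{equation}
The right side is an inclusion--exclusion sum in which the two legs carry the signs $+$ and $-$. The signs act only on $X$. A leg keeps its sign when the other leg is deleted. These two rules extend to any $n$.

\subsubsection{a trick in the signs and the general formula}

A \emph{signed word} is an element $v\in\{0,\pm1,\dots,\pm q\}^n$. Support, weight and $v_A$ are defined as before. Let $\bar v$ be the word of absolute values, and $\sgn v$ the product of the signs of the nonzero letters. We write $u\preceq v$ if $u$ arises from $v$ by replacing some letters by zero.

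For a word $w$, let $\alt(w)$ be the signed word whose nonzero letters carry the signs $+,-,+,\dots$ from left to right. This sign is the Jordan--Wigner string~\cite{JW} of the support $S$ of $w$. For $A\subseteq S$ with $|A|=j$ we have
\begin{equation}
\begin{split}
\sgn\big(\alt(w)_A\big)&=\prod_{i\in A}(-1)^{\#\{i'\in S\,:\,i'<i\}}\\
&=(-1)^{j(j-1)/2}\,\epsilon(A,S\backslash A),
\end{split}
\label{eq:sign}
\end{equation}
because exactly $j(j-1)/2$ of the pairs counted have $i'\in A$.

Now let $X$ and $Y$ have weights $j$ and $k$, and put $s=j+k\le n$. Define the family
\begin{equation}
{\cal D}_s=\{v:\ v\preceq\alt(w)\text{ for some }w\text{ with }|w|=s\},
\end{equation}
and on it the two transforms
\begin{equation}
\widetilde X(v)=\sum_{u\preceq v}\sgn(u)\,X(\bar u),\qquad
\widetilde Y(v)=\sum_{u\preceq v}Y(\bar u).
\label{eq:zeta}
\end{equation}
Then, for every word $w$ of weight $s$,
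\begin{equation}
(XY)(w)=(-1)^{\frac{j(j-1)}2}\!\!\sum_{v\preceq\alt(w)}\!\!(-1)^{s-|v|}\,\widetilde X(v)\widetilde Y(v).
\label{eq:main}
\end{equation}
This is proved as follows.
\begin{itemize}
\item The signed words $v\preceq\alt(w)$ are the $\alt(w)_T$ with $T\subseteq S$. Expanding $\widetilde X(v)\widetilde Y(v)$ gives the terms $\sgn(\alt(w)_A)X(w_A)Y(w_B)$ with $A,B\subseteq T$, $|A|=j$ and $|B|=k$.
\item Such a term does not depend on $T$. Its total coefficient is $\sum_{A\cup B\subseteq T\subseteq S}(-1)^{s-|T|}$, which is $1$ if $A\cup B=S$ and $0$ otherwise.
\item Since $j+k=s$, the surviving terms have $B=S\backslash A$. Eq.~(\ref{eq:sign}) turns their sum into Eq.~(\ref{eq:prod}).
\end{itemize}

The product $\widetilde X(v)\widetilde Y(v)$ does not refer to $w$, so it is calculated once for all $w$. The sums are done by trimmed M\"obius inversion~\cite{Trim}. For a function $g$ on ${\cal D}_s$, make one pass for each $i=1,\dots,n$, replacing
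\begin{equation}
g(v)\to g(v)\pm g(v^{(i)})\qquad\text{whenever } v_i\neq0 .
\end{equation}
Here $v^{(i)}$ is $v$ with letter $i$ set to zero, which again lies in ${\cal D}_s$. By induction on the passes, the final value is $\sum_{u\preceq v}(\pm1)^{|v|-|u|}g(u)$. The upper sign gives Eq.~(\ref{eq:zeta}) and the lower sign gives Eq.~(\ref{eq:main}). The whole product $XY$ therefore costs
\begin{equation}
O\big(n\,|{\cal D}_s|\big)
\label{eq:cost}
\end{equation}
operations.

\subsubsection{the number of signed words}

There are $(2q+1)^n$ signed words in all, so the gain depends on ${\cal D}_s$ being much smaller. For $s=n$ the sign of a letter is fixed by its position, and
\begin{equation}
|{\cal D}_n|=(q+1)^n .
\label{eq:dn}
\end{equation}
For general $s$ and any $0<y\le1$ we have
\begin{equation}
|{\cal D}_s|\le y^{-s}\lambda^n ,
\label{eq:ds}
\end{equation}
where $\lambda$ is the positive root of
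\begin{equation}
\lambda^2=(1+qy)\lambda+qy^2 .
\label{eq:lambda}
\end{equation}
To see this, take $v\preceq\alt(w)$ with $|w|=s$. Call a nonzero letter of $v$ \emph{irregular} if it has the same sign as the preceding nonzero letter. The first nonzero letter is called irregular if it is negative.
\begin{itemize}
\item Between an irregular letter and the preceding nonzero letter, or the beginning of the word, at least one nonzero letter of $\alt(w)$ has been deleted. Hence each irregular letter directly follows a zero. These gaps are disjoint, so the number $e$ of irregular letters obeys $|v|+e\le s$.
\item Cut $v$ into tiles of three kinds: an irregular letter together with the zero before it, any other nonzero letter, and any other zero. Give them the values $y^2$, $y$ and $1$. The product of the values is $y^{|v|+e}\ge y^s$.
\item Record only the kinds of the tiles and the absolute values of their letters. This determines $v$, because the signs can be recovered from left to right.
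\item Let $t_n$ be the sum of the products of values over all such records of length $n$. Removing the last tile gives $t_n=(1+qy)t_{n-1}+qy^2t_{n-2}$. Since $t_0=1$ and $t_1=1+qy\le\lambda$, induction gives $t_n\le\lambda^n$.
\end{itemize}
Thus $y^s|{\cal D}_s|\le t_n\le\lambda^n$, which is Eq.~(\ref{eq:ds}).

\subsection{Calculation of scattering amplitudes}

\subsubsection{closing at a central vertex}

The family ${\cal D}_s$ can be larger than ${\cal D}_n$ when $s$ is between $2n/3$ and $n$. We avoid these weights by closing every diagram in its middle, an idea also used for the keystones of O'Mega~\cite{OMega}. The formula we need is
\begin{equation}
{\sf M}=\frac16\sum_{\substack{j+k+l=n\\ 1\le j,k,l\le n/2}}c_{jkl}\,C_{\alpha\beta\gamma}\,\Phi_j^\alpha\Phi_k^\beta\Phi_l^\gamma ,
\label{eq:central}
\end{equation}
with $c_{jkl}=1/2$ if one of $j,k,l$ equals $n/2$, and $c_{jkl}=1$ otherwise.

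Indeed, $C_{\alpha\beta\gamma}\Phi_j^\alpha\Phi_k^\beta\Phi_l^\gamma$ is the sum of all diagrams with a marked vertex whose three branches are ordered and contain $j$, $k$ and $l$ legs. The factor $1/6$ removes the ordering. Call a vertex \emph{central} if none of its branches has more than $n/2$ legs. It remains to check that the factors $c$ of the central vertices of a diagram add up to one.
\begin{itemize}
\item The diagram has $n-2$ vertices and $n-3$ internal lines. Suppose that $h$ internal lines divide the legs equally. Direct each other internal line towards the side with more legs.
\item A vertex has at most one branch with $n/2$ or more legs. So at most one line points away from it, and it is central exactly when there is no such line. The number of central vertices is $(n-2)-(n-3-h)=1+h$.
\item The ends of the $h$ undirected lines are $2h$ distinct central vertices, and these are the ones with $c=1/2$. The sum is $(1+h)-h=1$.
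\end{itemize}

The summand in Eq.~(\ref{eq:central}) is symmetric in $j,k,l$, since $C$ is graded symmetric. We may therefore take $j\ge k\ge l$, with a factor $\kappa_{jkl}$ equal to $c_{jkl}/6$ times the number of distinct orderings:
\begin{equation}
{\sf M}=\sum_{n/3\le j\le n/2}\Phi_j^\alpha\,\Psi_{j,\alpha},
\label{eq:close}
\end{equation}
\begin{equation}
\Psi_{j,\alpha}=\sum_{\substack{k+l=n-j\\ j\ge k\ge l\ge1}}\kappa_{jkl}\,C_{\alpha\beta\gamma}\,\Phi_k^\beta\Phi_l^\gamma .
\label{eq:psi}
\end{equation}
Each $\Psi_{j,\alpha}$ has weight at most $2n/3$.

\subsubsection{the exact algorithm}

\begin{result}\label{res:exact}
Fix $0<y<1$ and put $\mu=\lambda y^{-2/3}$, with $\lambda$ from Eq.~(\ref{eq:lambda}). All $q^n$ amplitudes, and the sum of their squared moduli, can be calculated exactly in
\begin{equation}
O\big(n^2\,[(q+1)^n+\mu^n]\big)
\label{eq:res1}
\end{equation}
operations. In particular, the cost is $O(n^2(q+1)^n)$ for every $q\ge5$, and $O(3.495^n)$ for $q=2$.
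\end{result}

The algorithm has three steps. Every product in ${\cal A}$ is evaluated with Eq.~(\ref{eq:main}).
\begin{enumerate}
\item Calculate $\Phi_k$ for $k\le n/2$ from Eq.~(\ref{eq:bg}).
\item Calculate $\Psi_j$ from Eq.~(\ref{eq:psi}).
\item Calculate ${\sf M}$ from Eq.~(\ref{eq:close}).
\end{enumerate}
Steps 1 and 2 contain $O(n)$ products of each total weight $s\le2n/3$. The propagators cost $O(n)$ per word of weight $s$, and there are at most $|{\cal D}_s|$ such words. By Eqs.~(\ref{eq:cost}) and~(\ref{eq:ds}), the two steps cost at most a constant times
\begin{equation}
n^2\lambda^n\sum_{s\le2n/3}y^{-s}=O(n^2\mu^n).
\end{equation}
Step 3 contains $O(n)$ products of total weight $n$. By Eq.~(\ref{eq:dn}) it costs $O(n^2(q+1)^n)$. This proves Eq.~(\ref{eq:res1}).

For $q=2$, choose $y=2/3$. Then $\lambda=8/3$ and
\begin{equation}
\mu=(128/3)^{1/3}<3.495 ,
\end{equation}
and the strict inequality absorbs the factor $n^2$.

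For $q\ge5$, choose $y=5/(3q)$. Then $1+qy=8/3$ and $qy^2\le5/9$, so $\lambda\le(4+\sqrt{21})/3$. As $3^{2/3}(4+\sqrt{21})/3<6$, concavity of $q^{2/3}$ gives
\begin{equation}
\mu<6\,(q/5)^{2/3}\le6+\tfrac45(q-5)\le q+1 .
\end{equation}
This completes the proof of Result~\ref{res:exact}. For later comparison, $q=1$ with $y=0.99$ gives $\mu<2.42$, and $q=3$ with $y=1/2$ gives $\mu<4.40$.

\subsection{Calculation to a prescribed precision}

Result~\ref{res:exact} uses no property of the propagators, and for $q\le4$ its base remains above $q+1$. We now close this gap. Suppose that numbers $\Lambda>0$ and $0<\delta\le1$ are given such that
\begin{equation}
\delta\Lambda^2\le|Q(P)|\le\Lambda^2
\label{eq:delta}
\end{equation}
for every denominator occurring in a diagram of the process.

\begin{result}\label{res:prec}
For every integer $b\ge1$, numbers ${\cal M}'(w)$ satisfying
\begin{equation}
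|{\cal M}'(w)-{\cal M}(w)|\le2^{-b}\sum_{\rm diagrams}|{\cal M}_{\rm diagram}(w)|
\label{eq:err}
\end{equation}
for all $q^n$ configurations can be calculated in
\begin{equation}
(q+1)^n\,(nb/\delta)^{O(\log n)}
\label{eq:res2}
\end{equation}
operations.
\end{result}

Eq.~(\ref{eq:err}) is the error bound one would obtain by rounding each diagram to $b$ bits and adding the results exactly. The proof takes three steps.

\subsubsection{a trick in the propagators}

Let $Q^*(P)=P^2-M^2-iM\Gamma$ and $R=\lceil\delta^{-2}\ln(2^bn)\rceil$. Replace each factor $1/Q$ by the polynomial
\begin{equation}
G(P)=\frac{Q^*}{\Lambda^4}\sum_{t=0}^{R-1}\Big(1-\frac{QQ^*}{\Lambda^4}\Big)^t .
\end{equation}
For a real momentum obeying Eq.~(\ref{eq:delta}), the geometric sum gives $G=(1-\rho)/Q$ with
\begin{equation}
0\le\rho=\Big(1-\frac{|Q|^2}{\Lambda^4}\Big)^R\le e^{-R\delta^2}\le\frac{2^{-b}}n .
\end{equation}
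A diagram has fewer than $n$ propagators, so it is multiplied by a number between $1-2^{-b}$ and $1$. We define ${\cal M}'$ as the sum of the modified diagrams, and Eq.~(\ref{eq:err}) follows.

Since $G$ depends only on $P^2$, the symmetry of the propagator is unchanged, and Eqs.~(\ref{eq:bg}) and~(\ref{eq:central}) also hold for the modified rules. From here on, $\Phi_k$ denotes the modified currents. All propagators are now polynomials of degree at most $d=O(R)$.

\subsubsection{recursion for the moments}

For $I=(\alpha,\nu)$ with $\nu=(\nu_0,\dots,\nu_3)$ a list of nonnegative integers, define
\begin{equation}
\Phi_{k,I}=\prod_{\tau=0}^3({\cal P}^\tau)^{\nu_\tau}\,\Phi_k^\alpha ,\qquad \sum_\tau\nu_\tau\le(n-k)d .
\end{equation}
Momentum has four components, so for each $k$ the number of indices $I$ is at most
\begin{equation}
K=N(nd+1)^4=(nb/\delta)^{O(1)} .
\end{equation}
Insert Eq.~(\ref{eq:bg}) and distribute all powers of ${\cal P}$ over the two factors with Eq.~(\ref{eq:leibniz}). Each factor receives at most $(n-k+1)d$ powers. This is within its allowed range, because its weight is at most $k-1$.

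The two factors commute up to a sign, so the one of smaller weight can be placed on the left. We obtain
\begin{equation}
\Phi_{k,I}=\sum_{1\le j\le k/2}\ \sum_{I',I''}g^{k,j}_{I,I',I''}\,\Phi_{j,I'}\,\Phi_{k-j,I''} .
\label{eq:mom}
\end{equation}
The numbers $g$ are built from $C$, binomial coefficients and the coefficients of the polynomial propagators. They can be tabulated in $(nK)^{O(1)}$ operations. No operator acts on the products in Eq.~(\ref{eq:mom}) any more, so associativity can be used freely.

\subsubsection{multiplication by a current}

We construct a procedure $\Pi_r$ which takes any $Z\in{\cal A}$ and returns all products $\Phi_{k,I}Z$ with $k\le r$.
\begin{enumerate}
\item Calculate $\Phi_{1,I}Z$ directly for all $I$. Each coefficient is a sum of at most $n$ terms.
\item For $k=2,\dots,r$ in turn, do steps 3 and 4.
\item Apply $\Pi_{\lfloor r/2\rfloor}$ to each of the elements $\Phi_{k-1,I''}Z$, and store the output.
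\item Form
\begin{equation*}
\Phi_{k,I}Z=\sum_{j\le k/2}\sum_{I',I''}g^{k,j}_{I,I',I''}\,\Phi_{j,I'}\big(\Phi_{k-j,I''}Z\big).
\end{equation*}
\end{enumerate}
Every product in step 4 has already been stored, since $k-j\le k-1$ and $j\le\lfloor r/2\rfloor$. The procedure is therefore correct by Eq.~(\ref{eq:mom}) and induction on $r$ and $k$.

Its cost $T(r)$ obeys $T(1)=O(nK(q+1)^n)$ and
\begin{equation}
T(r)\le rK\,T(\lfloor r/2\rfloor)+O\big(n^2K^3(q+1)^n\big).
\end{equation}
There are at most $\log_2n$ levels, hence
\begin{equation}
T(n/2)\le(nK)^{\log_2n+O(1)}(q+1)^n .
\end{equation}
Apply $\Pi_{n/2}$ to $Z=1$, then to each output, and then once more to each new output. These $O(n^2K^2)$ calls give every product $\Phi_j^\alpha(\Phi_k^\beta\Phi_l^\gamma)$ in Eq.~(\ref{eq:central}). This proves Result~\ref{res:prec}.

The ideas behind this last step come from algebraic complexity. Multiplication by a linear Grassmann element is known to be cheap~\cite{BDH}, and the halving of the degree is the idea of classical depth reduction~\cite{Hyafil,VSBR}. Closest is the work of Panolan, Saurabh, Zehavi and Xue~\cite{PSZX}, who avoid general Grassmann products in approximate counting of forests by using small separators. For amplitudes, such a rearrangement is blocked by the propagators until Eq.~(\ref{eq:bg}) has been converted into Eq.~(\ref{eq:mom}).

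\subsection{Further remarks}

\emph{Absolute precision.} Eq.~(\ref{eq:err}) is not a relative bound on ${\cal M}$ when diagrams cancel, but many more bits can be afforded. Suppose that masses, dimensionful couplings and momentum components are at most $\Lambda$, and use units with $\Lambda=1$. With the usual spinor normalization there are $2^{O(n\log n)}$ diagrams, each of modulus at most $(n/\delta)^{O(n)}$. Increasing $b$ by $O(n\log(n/\delta))$ therefore gives absolute error $2^{-b}$ for all amplitudes and for $\sum_w|{\cal M}(w)|^2$. The form of Eq.~(\ref{eq:res2}) does not change.

\emph{External bosons.} Give bosonic legs commuting generators, place them last, and let them always carry the sign $+$. Eq.~(\ref{eq:sign}) then holds with $j$ replaced by the number of fermions in $A$, and that sign factor can be absorbed in $X$. Bosonic positions contribute only tiles of length one, so Eqs.~(\ref{eq:dn}) and~(\ref{eq:ds}) remain valid. The remaining arguments are unchanged, with $n/2$ rounded down where necessary. Both results thus extend to such processes.

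\emph{Coupling orders.} A fixed order in one coupling is selected by calculating with truncated power series in that coupling, at the cost of a constant factor. Eq.~(\ref{eq:delta}) is then needed only for the selected diagrams.

\section{Comparison with other approaches}\label{sec:compare}

We compare the bases of the exponential costs in Table~\ref{tab:base}. The rows for earlier approaches are operation counts for the underlying algorithms, not measurements of particular programs. For many quarks of one flavour, conservation of fermion number and colour changes these counts only by powers of $n$.

\begin{table}[htb]
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $q=1$ & $q=2$ & $q=3$ & $q=6$\\
\hline
Recursion, no sharing & 3 & 6 & 9 & 18\\
Shared currents & 3 & 5 & 7 & 13\\
Shared, central vertex & 3 & 4.76 & 6.24 & 12\\
Clifford algebra, $\omega\le9/4$ & 2.18 & 4.36 & 6.54 & 13.09\\
\hline
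Result~\ref{res:exact} (exact) & 2.42 & 3.50 & 4.40 & 7\\
Result~\ref{res:prec} ($b$ bits) & 2 & 3 & 4 & 7\\
\hline
\end{tabular}
\caption{Base $x$ of the cost $x^{n+o(n)}$ for all amplitudes of $n$ fermions. The columns correspond to one configuration, a spin sum, a colour sum, and a colour and spin sum. Decimal entries are rounded. In the last row, $b$ and $1/\delta$ are polynomial in $n$.}
\label{tab:base}
\end{table}

\subsection{Comparison with off-shell recursion}

Direct evaluation of Eq.~(\ref{eq:prod}) visits every set of $s$ legs, its $q^s$ configurations and its $2^s$ splittings. This makes $\sum_s\binom ns(2q)^s=(2q+1)^n$ terms. Without sharing, the count is $3^nq^n$.

To be fair to the direct method, we also combine it with Eq.~(\ref{eq:central}). Then Eq.~(\ref{eq:psi}) has about $(3q^{2/3})^n$ terms, dominated by $j=k=l$, and Eq.~(\ref{eq:close}) has about $(2q)^n$. The larger of the two is given in the third row.

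Result~\ref{res:exact} is exponentially faster than all three variants in every column. Approaches which enumerate the diagrams, such as that of Ref.~\cite{ZGW}, or all $m!$ colour flows grow factorially.

\subsection{Comparison with Clifford algebra multiplication}

W{\l}odarczyk's method~\cite{Wlod} can be inserted in Eq.~(\ref{eq:bg}) for each configuration. With $\omega\le9/4$ this gives the base $2^{9/8}q$, shown in the fourth row. We know of no published method for these amplitudes with a smaller base than the best of the first four rows.

Result~\ref{res:exact} improves on that best base for $q=2$, $3$ and $6$, but not for $q=1$. Result~\ref{res:prec} improves on it in all four columns.

\subsection{The process $e^+e^-\to$ many $c\bar c$ pairs}

The largest benchmark of Ref.~\cite{ZGW} is the production of three massive $c\bar c$ pairs through one $s$-channel photon or $Z$ boson. Consider the same process with $m$ pairs, so that $n=2m+2$. Result~\ref{res:exact} gives the exact matrix element, summed over all spins and colours with every interference included, in
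\begin{equation}
O(m^2\,49^m)
\end{equation}
operations. Shared currents need about $169^m$, or $144^m$ with a central vertex.

Result~\ref{res:prec} applies on the whole phase space of this process, without cuts. Let $E$ be the c.m. energy. Every QCD propagator separates a set of final-state particles from the rest of the diagram. This set has at least two members for a gluon and at least three for a quark. Hence
\begin{equation}
\begin{split}
4m_c^2&\le P^2\le E^2\qquad\quad\ \ \text{for gluons},\\
8m_c^2&\le P^2-m_c^2\le E^2\quad\text{for quarks}.
\end{split}
\end{equation}
Including the photon and the $Z$ boson, Eq.~(\ref{eq:delta}) holds with
\begin{equation}
\Lambda^2=E^2+M_Z^2+M_Z\Gamma_Z,\quad
\delta=\frac{\min(4m_c^2,M_Z\Gamma_Z)}{\Lambda^2}.
\end{equation}
If $E/m_c$ and $b$ are polynomial in $m$, all spin amplitudes for given colours cost $9^m m^{O(\log m)}$, compared with $25^m$ for shared currents.

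These gains are asymptotic. As an illustration, take one product in Eq.~(\ref{eq:close}) with $q=2$ and $j=n/2$, and ignore selection rules. The direct method uses about $2\binom n{n/2}2^n$ operations. Eq.~(\ref{eq:main}) uses $3^n$ multiplications and $2n\,3^n$ additions, which is fewer from $n=16$ on. We therefore claim no speed-up for the eight-particle benchmark itself.

The prefactor in Result~\ref{res:prec} is very large, and that result is of theoretical interest only. Both algorithms need exponential memory, and we have not analysed their floating-point stability.

\section{Summary}\label{sec:summary}

We have lowered the exponential cost of tree amplitudes with many identical fermion lines. Alternating signs attached to the state labels turn the Grassmann product of two currents into a commuting product on a small family of words. Together with a central vertex, this gives all colour and spin amplitudes of $n$ quarks exactly in $O(n^27^n)$ operations, and all spin amplitudes in $O(3.495^n)$.

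With polynomial propagators of controlled error, the base becomes $q+1$ for every number $q$ of states per leg. This is the growth of the number of off-shell currents. Whether the same base can be reached exactly for $q\le4$ remains open.

\end{document}
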